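\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dc}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\bev}{\overline{ev}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fd}{\mathbf{fd}}

\title[Colourings and symplectic invariants]{A colouring approach to symplectic invariant tensors}
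\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A classical task of invariant theory is to find all linear relations among the basic invariant tensors of a group. For the defining representation of $\Sp(2n)$ these tensors are indexed by perfect matchings. Rubey and Westbury showed that the relations are spanned by Pfaffians and that the $(n+1)$-noncrossing matchings form a basis. Their proof compares two dimensions, by means of the symplectic branching rule and Sundaram's bijection.

Here we prove linear independence directly, by colouring the points of the matchings with $n$ colours. The only identity needed is $(1-1)^k=0$ for $k>0$. The argument involves no tableaux, no representation theory and no counting, and it is valid over every commutative ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short and elementary proof of the second fundamental theorem for the symplectic group, in the explicit form found by Rubey and Westbury \cite{RW,RW2}. This says that the Brauer category with parameter $-2n$, modulo the Pfaffians on $2n+2$ points, is isomorphic to the category of invariant tensors of $\Sp(2n)$, and that the $(n+1)$-noncrossing perfect matchings are a basis. The description of the relations goes back to Weyl \cite{Weyl}; see \cite{DP} for arbitrary characteristic and \cite{LZ} for a categorical treatment. The attraction of the noncrossing basis is that rotation permutes it, which leads to a cyclic sieving phenomenon.

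It is easy to see that the noncrossing matchings span, and for this we follow \cite{RW}. The difficulty is their linear independence. In \cite{RW} this is deduced from three substantial results. The first fundamental theorem shows that the matchings span all invariants, Littlewood's branching rule \cite{Li} counts the invariants by oscillating tableaux, and Sundaram's bijection \cite{Su} converts these tableaux into noncrossing matchings.

In commutative algebra the corresponding result is the Gr\"obner basis theorem of Jonsson and Welker \cite{JW}, extended to a cone of term orders in \cite{CS}. Their proof compares two multiplicities. They point out that one can instead start from the theorem of Herzog and Trung \cite{HT}, which has nestings in place of crossings, and apply a Robinson--Schensted--Knuth bijection due to Krattenthaler \cite{Kr}. Bases of invariant tensors indexed by involutions without long monotone subsequences appear in \cite{BR}.

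The earlier work closest to ours in method is that of Sturmfels and Sullivant \cite{SS}, who replace the Robinson--Schensted--Knuth correspondence by a colouring. Their argument rests on Dilworth's theorem: a matching without $n+1$ nested arcs is a union of $n$ matchings without nestings. The analogous statement for crossings is false. For instance, the crossings among
\[
(1,4),\ (3,6),\ (5,8),\ (7,10),\ (2,9)
\]
form a pentagon, so this matching is $3$-noncrossing but is not a union of two matchings without crossings.

Our method is to colour a whole linear combination of matchings instead of a single one. A colouring of the points with $n$ colours determines a tuple of symplectic basis vectors, and we look for a colouring on which the combination does not vanish. We build it one arc at a time, and an inclusion--exclusion allows us to rearrange two colours whenever this is needed. As far as we know this argument is new. Linear independence is obtained from it alone. The first fundamental theorem, which we quote just as \cite{RW} does, serves only to say that the evaluation functor is full.

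The paper is organised as follows. Section~\ref{sec:col} contains the colouring argument and makes no reference to groups. Section~\ref{sec:brauer} applies it to the Brauer category:
\begin{itemize}
\item its first subsection fixes the diagram category and the evaluation functor;
\item its second subsection proves the main result, Theorem~\ref{thm:main};
\item its third subsection recovers the cyclic sieving phenomenon.
\end{itemize}
The results of \cite{RW} on symmetric powers and on other families of groups are not considered here.

\section{Colourings}\label{sec:col}

In this section we show that $n$ colours are enough to tell a combination of $(n+1)$-noncrossing matchings from zero. Throughout the paper $n\ge1$, and $K$ is a commutative ring.

\subsection{Perfect matchings}

By a \emph{matching} we mean a perfect matching of a finite set of integers, called \emph{points}. Its pairs are \emph{arcs}, written $(a,b)$ with $a<b$. Here $a$ is the \emph{opener} and $b$ is the \emph{closer}. Two arcs $(a,b)$ and $(a',b')$ with $a<a'$ \emph{cross} if $a'<b<b'$. A \emph{$k$-crossing} is a set of $k$ pairwise crossing arcs, and a matching is \emph{$k$-noncrossing} if it contains no $k$-crossing.

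In this section a \emph{combination} is a formal $K$-linear combination $F=\sum_M c_M M$ of matchings \emph{which all have the same openers and the same closers}. We say that $M$ \emph{occurs} in $F$ if $c_M\ne0$.

\begin{defn}
A \emph{colouring} is a map $\chi$ from the points to $\bN$. A matching is \emph{compatible} with $\chi$ if the two ends of every arc have the same colour. Put
\[
F(\chi)=\sum_{M\text{ compatible with }\chi}c_M .
\]
We say that $\chi$ \emph{detects} $F$ if $F(\chi)\ne0$.
\end{defn}

If $\chi$ detects $F$ then some matching occurring in $F$ is compatible with $\chi$. Hence each colour that is used has as many openers as closers, its first point is an opener, and its last point is a closer.

The result of this section is the following.

\begin{thm}\label{thm:colour}
Every non-zero combination of $(n+1)$-noncrossing matchings is detected by a colouring that uses at most $n$ colours.
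\end{thm}

\subsection{Recolouring}

The \emph{span} of a colour is the closed interval from its first point to its last point. The span of an unused colour is empty. To \emph{recolour within} a set of colours $\Gamma$ is to give new colours from $\Gamma$ to the points whose colour is in $\Gamma$, leaving all other points alone.

\begin{lemma}\label{lem:two}
Suppose that $\chi$ detects $F$, and consider two colours, red and blue. We can recolour within these two colours so that $F$ is still detected and the new blue span is contained in both old spans.
\end{lemma}

\begin{proof}
We are free to interchange the two colours first. This settles the case in which one span contains the other. In the remaining case we may assume that red begins before blue begins, and ends before blue ends.

Let $T$ consist of the blue openers and the red closers. For $S\subseteq T$, let $\chi_S$ be the colouring in which $S$ is blue and all other red or blue points are red. Write $o(S)$ for the number of openers in $S$. We claim that
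\begin{equation}\label{eq:ie}
F(\chi)=\sum_{S\subseteq T}(-1)^{o(S)}F(\chi_S).
\end{equation}

Consider a matching $M$ occurring in $F$. It contributes to neither side unless it is compatible with $\chi_\emptyset$, so assume that it is. Let $k$ be the number of arcs of $M$ from a blue opener to a red closer. Then $M$ is compatible with $\chi_S$ precisely when $S$ is a union of some of these $k$ arcs. So $M$ contributes $c_M(1-1)^k$ to the right hand side, which is $c_M$ for $k=0$ and zero otherwise. Since there are as many blue openers as blue closers, $k=0$ holds precisely when $M$ is compatible with $\chi$. This proves \eqref{eq:ie}.

It follows that some $\chi_S$ detects $F$. If $S$ is not empty, its first point is an opener, and so was blue, and its last point is a closer, and so was red. Thus $S$ lies in both old spans.
\end{proof}

\begin{ex}
Let $F=\{(1,3),(2,4)\}+c\,\{(1,4),(2,3)\}$, with $1,3$ red and $2,4$ blue. Then $T=\{2,3\}$, and \eqref{eq:ie} reads $1=(1+c)-c$. So $F$ is detected either by making all points red, or by making just $2$ and $3$ blue.
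\end{ex}

From now on $J=[s,t]$ denotes a non-empty closed interval. Let $d_\chi(J,\Gamma)$ be the number of colours in $\Gamma$ whose span contains $J$, and put $d_\chi(J)=d_\chi(J,\bN)$. Setting one colour aside, we can lower all these numbers at once.

\begin{lemma}\label{lem:peel}
Suppose that $\chi$ detects $F$, and let $\Gamma$ be a non-empty set of colours. There are a colour $\gamma\in\Gamma$ and a recolouring $\psi$ within $\Gamma$ such that $\psi$ detects $F$ and, for all $J$,
\begin{equation}\label{eq:peel}
d_\psi(J,\Gamma\setminus\{\gamma\})\le\max\big(d_\chi(J,\Gamma)-1,\,0\big).
\end{equation}
\end{lemma}

\begin{proof}
If no colour of $\Gamma$ is used there is nothing to do. Otherwise list the used ones as $\gamma_1,\dots,\gamma_k$, in the order of their first points, and put $\gamma=\gamma_1$. For $j=2,\dots,k$ in turn, apply Lemma~\ref{lem:two} with $\gamma_1$ as red and $\gamma_j$ as blue. Let $\psi$ be the result.

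Suppose that $j\ge2$ and that the final span of $\gamma_j$ contains $J=[s,t]$. The colour $\gamma_j$ takes part only in step $j$. Hence its original span contains $J$, and just before step $j$ there was a red point $p\ge t$. The original colour of $p$ is some $\gamma_i$ with $i<j$. This colour begins before $\gamma_j$, so its original span contains $J$ too.

Thus every colour counted on the left of \eqref{eq:peel} is one of those counted by $d_\chi(J,\Gamma)$, but not the first of them.
\end{proof}

\subsection{Crossings}

An arc $(a,b)$ \emph{covers} $J$ if $J\subseteq[a,b]$. Let $\cro_M(J)$ be the largest $k\ge0$ such that $M$ has a $k$-crossing all of whose arcs cover $J$.

\begin{prop}\label{prop:ind}
For every non-zero combination $F$ there are a matching $M$ occurring in $F$ and a colouring $\chi$ detecting $F$ such that
\[
d_\chi(J)\le\cro_M(J)\qquad\text{for all }J.
\]
\end{prop}

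\begin{proof}
We use induction on the number of points, the case of no points being trivial. Let $b$ be the last point, and let $a$ be the largest partner of $b$ in any matching occurring in $F$. Keep the terms of $F$ that contain $(a,b)$ and delete this arc from them. This gives a non-zero combination $F'$, for which the inductive hypothesis provides $M'$ and $\chi'$. The matching $M=M'\cup\{(a,b)\}$ occurs in $F$.

Call a colour \emph{early} if $\chi'$ uses it to the left of $a$, and \emph{late} otherwise. Let $\Gamma$ be the set of late colours; it includes the unused ones. Apply Lemma~\ref{lem:peel} to $F'$, $\chi'$ and $\Gamma$ to obtain $\gamma$ and $\psi$. Extend $\psi$ to a colouring $\chi$ by giving $a$ and $b$ the colour $\gamma$. No point to the left of $a$ has this colour. So, by the choice of $a$, every matching that occurs in $F$ and is compatible with $\chi$ contains $(a,b)$. Therefore $F(\chi)=F'(\psi)\ne0$.

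Now fix $J=[s,t]$. The early spans have not changed, and the late spans of $\chi$ lie in $[a,b]$. If $J\not\subseteq[a,b]$ then $d_\chi(J,\Gamma)=0$. If $d_{\chi'}(J,\Gamma)\ge1$ then $d_\chi(J,\Gamma)\le d_{\chi'}(J,\Gamma)$ by \eqref{eq:peel}. In either case
\[
d_\chi(J)\le d_{\chi'}(J)\le\cro_{M'}(J)\le\cro_M(J).
\]

There remains the case that $J\subseteq[a,b]$ and $d_{\chi'}(J,\Gamma)=0$. By \eqref{eq:peel} we then have $d_\chi(J)=h+1$, where $h$ is the number of early spans containing $J$. These spans begin before $a$, so they contain $[a,t]$. By the inductive hypothesis for the interval $[a,t]$, the matching $M'$ has an $h$-crossing whose arcs cover $[a,t]$. Each of these arcs opens before $a$ and closes between $a$ and $b$, so it crosses $(a,b)$. Adding $(a,b)$ gives $\cro_M(J)\ge h+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Proposition~\ref{prop:ind} gives a detecting colouring with $d_\chi(J)\le n$ for all $J$. Apply Lemma~\ref{lem:peel} $n$ times, taking for $\Gamma$ the set of all colours not yet set aside. Afterwards only the $n$ colours set aside can have a span containing an interval, so no other colour is used.
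\end{proof}

\begin{rem}
Matchings with prescribed openers are rook placements on a Ferrers board, and Theorem~\ref{thm:colour} is closely related to the known Gr\"obner bases of ladder determinantal ideals. The bound in Proposition~\ref{prop:ind} is modelled on the rank conditions and antidiagonals of Knutson and Miller \cite{KM}; for their connection with rook placements see \cite{Kh}. Passing from two sets to their intersection, as in Lemma~\ref{lem:two}, is in the spirit of the uncrossing technique of combinatorial optimisation.
\end{rem}

\section{The Brauer category}\label{sec:brauer}

In this section we translate Theorem~\ref{thm:colour} into a statement about invariant tensors. The conventions are those of \cite{RW}.

\subsection{Diagram category}

Let $D(r,s)$ be the set of perfect matchings of $r$ points on the top edge of a rectangle and $s$ points on its bottom edge. We number the points $1,\dots,r+s$ clockwise from the top left corner, so that these \emph{diagrams} are matchings in the sense of Section~\ref{sec:col}. The Brauer category $\dc$ has objects $\bN$, and $\Hom_\dc(r,s)$ is the free $K$-module on $D(r,s)$. Diagrams are composed by stacking, with a factor $-2n$ for each closed loop. The tensor product places them side by side.

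Let $V$ be the free $K$-module with basis $e_1,\dots,e_n,f_1,\dots,f_n$, equipped with the alternating form given by $\langle e_i,f_j\rangle=\delta_{ij}$ and $\langle e_i,e_j\rangle=\langle f_i,f_j\rangle=0$. The category of invariant tensors $\T$ has objects $\bN$ and morphisms $\Hom_{\Sp(2n)}(\otimes^rV,\otimes^sV)$.

\begin{defn}[\cite{Br,LZ,RW}]
The \emph{evaluation functor} $\ev\colon\dc\to\T$ is the linear monoidal functor which is the identity on objects and sends the crossing in $D(2,2)$, the arc in $D(2,0)$ and the arc in $D(0,2)$ to
\[
u\otimes v\mapsto-v\otimes u,\qquad
u\otimes v\mapsto\langle u,v\rangle,\qquad
1\mapsto\sum_i(f_i\otimes e_i-e_i\otimes f_i),
\]
respectively.
\end{defn}

A diagram $M\in D(2m,0)$ with arcs $(a_1,b_1),\dots,(a_m,b_m)$ is a permutation followed by $m$ arcs side by side. Hence
\begin{equation}\label{eq:ev}
\ev(M)(v_1,\dots,v_{2m})=\sgn(M)\prod_{i=1}^m\langle v_{a_i},v_{b_i}\rangle,
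\end{equation}
where $\sgn(M)$ is the sign of the permutation $a_1b_1\dots a_mb_m$. The right hand side is unchanged if we reorder the arcs, or interchange some $a_i$ and $b_i$ in both the sign and the product. It follows that, for a permutation $\sigma$ of the points,
\begin{equation}\label{eq:perm}
\ev(\sigma M)(v_1,\dots,v_{2m})=\sgn(\sigma)\,\ev(M)(v_{\sigma(1)},\dots,v_{\sigma(2m)}).
\end{equation}

\subsection{Fundamental theorems}

The first fundamental theorem is classical.

\begin{thm}[{\cite{Br}, \cite[Theorem (6.1A)]{Weyl}}]\label{thm:fft}
If $K$ is a field of characteristic zero then $\ev$ is surjective on morphisms.
\end{thm}

The second fundamental theorem identifies the kernel.

\begin{defn}[\cite{Ga,RW}]
Let $S$ be a set of $2n+2$ of the $r+s$ points, and let $N$ be a matching of the other points. The corresponding \emph{Pfaffian} is
\[
\Pf(N)=\sum_{L\text{ a matching of }S}L\cup N .
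\]
Let $\Pf^{(n)}(r,s)\subseteq\Hom_\dc(r,s)$ be the submodule spanned by all Pfaffians.
\end{defn}

\begin{thm}\label{thm:main}
For every commutative ring $K$ and all $r,s\ge0$:
\begin{enumerate}
\item the kernel of $\ev$ on $\Hom_\dc(r,s)$ is $\Pf^{(n)}(r,s)$;
\item the $(n+1)$-noncrossing diagrams form a basis of the quotient $\Hom_\dc(r,s)/\Pf^{(n)}(r,s)$.
\end{enumerate}
In particular $\Pf^{(n)}$ is an ideal. If $K$ is a field of characteristic zero, the induced functor $\bev\colon\dc/\Pf^{(n)}\to\T$ is an isomorphism of categories.
\end{thm}

\begin{proof}
Bend the bottom points to the top, by following $x\otimes\id_s$ with $s$ nested arcs. This is a bijection $D(r,s)\to D(r+s,0)$ that does not change the numbered matching. The nested arcs evaluate to a perfect pairing on $\otimes^sV$, so bending also identifies the two kernels of $\ev$. As there are no diagrams when $r+s$ is odd, we may assume that $(r,s)=(2m,0)$.

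By Lemma~\ref{lem:span} below, every $x\in\Hom_\dc(2m,0)$ can be written as $y+z$, where $y\in\Pf^{(n)}(2m,0)$ and $z$ is a linear combination of $(n+1)$-noncrossing diagrams. We have $\ev(y)=0$ by Lemma~\ref{lem:vanish}, and $\ev(z)=0$ only for $z=0$ by Lemma~\ref{lem:indep}. This gives (1) and (2). So $\bev$ is defined and faithful, and it is the identity on objects. In characteristic zero it is full by Theorem~\ref{thm:fft}.
\end{proof}

It remains to prove the three lemmas. The first is the rewriting argument of \cite{RW}.

\begin{lemma}\label{lem:span}
The $(n+1)$-noncrossing diagrams span $\Hom_\dc(2m,0)$ modulo Pfaffians.
\end{lemma}

\begin{proof}
Let $M=C\cup N$, where $C$ is an $(n+1)$-crossing on the set of points $S$. Modulo $\Pf(N)$ we have $M=-\sum_{L\ne C}L\cup N$. By induction it is enough to show that each $L\cup N$ in this sum has fewer crossing pairs than $M$.

The matching $L$ has fewer crossing pairs than $C$, because $C$ is the only matching of $S$ whose arcs cross pairwise. An arc of $N$ divides $S$ into two cyclically consecutive parts, the smaller of size $p\le n+1$, say. It crosses at most $p$ arcs of $L$. It crosses exactly $p$ arcs of $C$, because $C$ joins each point of $S$ to the one $n+1$ places further round.
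\end{proof}

\begin{lemma}\label{lem:vanish}
Every Pfaffian evaluates to zero.
\end{lemma}

\begin{proof}
It suffices to evaluate $\Pf(N)$ on a tuple of basis vectors. Since $|S|>2n$, we have $v_i=v_j$ for some $i<j$ in $S$. The terms containing the arc $(i,j)$ vanish. The transposition of $i$ and $j$ pairs off the other terms, and these pairs cancel by \eqref{eq:perm}.
\end{proof}

\begin{lemma}\label{lem:indep}
The tensors $\ev(M)$, for $(n+1)$-noncrossing $M\in D(2m,0)$, are linearly independent.
\end{lemma}

\begin{proof}
Let $z=\sum c_MM$ be a non-zero linear combination of these diagrams. Among the sets of openers of the diagrams with $c_M\ne0$, choose one, $A$, with the smallest sum. Put
\[
F=\sum_{M\text{ with set of openers }A}\sgn(M)\,c_M\,M .
\]
By Theorem~\ref{thm:colour}, $F$ is detected by a colouring $\chi$ with at most $n$ colours, which we may take to be $1,\dots,n$. Put $v_i=e_{\chi(i)}$ for $i\in A$ and $v_i=f_{\chi(i)}$ for $i\notin A$.

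Suppose that $c_M\ne0$ and $\ev(M)(v_1,\dots,v_{2m})\ne0$. Then every arc of $M$ has exactly one end in $A$. If one of these ends were a closer, the openers of $M$ would have a smaller sum than $A$. So the set of openers of $M$ is $A$. For matchings with these openers, \eqref{eq:ev} equals $\sgn(M)$ if $M$ is compatible with $\chi$, and zero otherwise. Therefore
\[
\ev(z)(v_1,\dots,v_{2m})=F(\chi)\ne0.\qedhere
\]
\end{proof}

\subsection{Cyclic sieving phenomenon}

Finally we recall how the cyclic sieving theorem of \cite{RW} follows, by the method of \cite{We}. Take $K=\bC$ and $m\ge1$. Let $X$ be the set of $(n+1)$-noncrossing matchings of $\{1,\dots,2m\}$, let $\rho$ be the long cycle in $\fS_{2m}$, and put $\zeta=\exp(\pi i/m)$. The fake degree of a Schur function is $\fd s_\lambda=\sum_Tq^{\maj(T)}$, summed over the standard tableaux of shape $\lambda$.

We use two standard facts. First, as a representation of $\fS_{2m}$, the space of $\Sp(2n)$-invariant multilinear forms in $2m$ vectors is the sum of the irreducible representations $S^\lambda$, each taken once, for which $\lambda$ has at most $2n$ rows and all columns of even length \cite[Equation 11.5.1.6]{Pr}. Second, the trace of $\rho^d$ on $S^\lambda$ is the value of $\fd s_\lambda$ at $q=\zeta^d$, see \cite{Sp}.

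\begin{cor}
Let $P(q)=\sum_\lambda\fd s_{\lambda^t}$, summed over the partitions $\lambda$ of $2m$ with at most $2n$ rows and all columns of even length. Then $\rho^d$ fixes exactly $P(\zeta^d)$ elements of $X$, for every $d$. That is, $\big(X,\rho,P(q)\big)$ exhibits the cyclic sieving phenomenon of \cite{RSW}.
\end{cor}

\begin{proof}
The group $\fS_{2m}$ acts on $U=\Hom_\dc(2m,0)/\Pf^{(n)}(2m,0)$ by permuting the points. By Theorem~\ref{thm:main} and \eqref{eq:perm}, $U$ is the space of invariant forms twisted by the sign representation, so $U\cong\bigoplus_\lambda S^{\lambda^t}$. The trace of $\rho^d$ on $U$ is therefore $P(\zeta^d)$. Rotation preserves crossings, so $\rho$ permutes the basis $X$ of $U$, and this trace is also the number of fixed points of $\rho^d$.
\end{proof}

\end{document}
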